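\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{nota}{Notation}
\def\D{\mathcal{D}}
\def\bG{\mathbf{G}}
\def\bC{\mathbf{C}}
\def\bT{\mathbf{T}}
\def\bM{\mathbf{M}}
\def\la{\langle}
\def\ra{\rangle}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\eps{\varepsilon}
\begin{document}
\title{On the orders of connected quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A quandle is connected if its right translations generate a transitive group.
Connected quandles exist in every order that is not twice an odd number, while
McCarron proved that there are none of order $2p$ for a prime $p>5$.
We determine all possible orders. A connected quandle of twice odd order $n$
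exists if and only if $n$ has a divisor in one of four explicit families.
In particular, the integers that are not the order of a connected quandle
have density greater than $1/9$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Only finite groups and quandles are considered below, with the exception of
algebraic groups. A {\em quandle} is a set $Q$ with a binary operation $*$ such that, for
every $y\in Q$, the {\em right translation} $R_y:x\mapsto x*y$ is an automorphism of
$(Q,*)$ fixing $y$. It is {\em connected} (or {\em indecomposable}) if the right
translations generate a transitive group, and {\em involutory} if $R_y^2=1$ for all $y$.
Quandles were introduced by Joyce~\cite{J} and Matveev~\cite{Ma} as invariants of knots.
Every quotient of a knot quandle is connected, and connected quandles also play a basic
role in the study of pointed Hopf algebras and the Yang--Baxter equation
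(see, e.g., \cite{AG,EGS}).

The classification of the connected quandles of each order $n$ is one of the problems in
Ohtsuki's collection~\cite[Section~5]{O}. For primes $p$ and $p'$, the orders $p$, $p^2$
and $p^3$ were treated in \cite{EGS,Gr,BB}, and the orders $pp'$ and $4p$ in \cite{Bo}.
Here we are concerned with the existence part of the problem:
\begin{quote}
For which $n$ is there a connected quandle of order $n$?
\end{quote}

Affine quandles provide examples whenever $n\not\equiv2\pmod4$, so the question is about
twice odd numbers. Stein~\cite{St} showed in 1957 that a quandle of twice odd order is
never a quasigroup. It can be connected, however, as the transpositions of $S_4$ and of
$S_5$ show. Clauwens~\cite{Cl} proved that there is no connected quandle of order $14$.
The enumerations by Vendramin~\cite{V} and by Hulpke et al.~\cite{HSV} show that the
missing orders below $48$ are $2,14,22,26,34,38$ and $46$. Vendramin conjectured that $2p$
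is missing for every prime $p>5$. This was proved by McCarron~\cite{Mc}, and a second proof
was given in \cite{HSV}. On the group-theoretic side, Beltr\'an and
Shao~\cite[Theorem~D]{BS} recently showed that a conjugacy class of size $2p^j$, $p$ a
prime, generates a solvable subgroup unless $p=5$.

We answer the question for every $n$. The answer involves the following numbers.

\begin{nota}
Let $\D$ be the set of integers of the following four types, where $q$ is an odd prime
power, $s$ is an odd prime and $\eps=\pm1$:
\begin{align*}
&{\rm(1)}\quad \frac{k(k-1)}{2},\ \ k\ge3; &
&{\rm(2)}\quad \frac{k(k-1)(k-2)}{3},\ \ k\ge5;\\[1ex]
&{\rm(3)}\quad \frac{q(q^2+1)}{2}; &
&{\rm(4)}\quad q^{s-1}\,\frac{q^s-\eps}{q-\eps}.
\end{align*}
\end{nota}

\begin{thm}\label{main}
There is a connected quandle of order $n$ if and only if $n\not\equiv2\pmod4$ or $n$ has a
divisor in $\D$. Moreover, for $n\equiv2\pmod4$, there is a connected involutory quandle
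of order $n$ if and only if $n$ has a divisor of type {\rm(1)}, {\rm(3)} or {\rm(4)}.
\end{thm}

For instance, a twice odd number below $1000$ is the order of a connected quandle exactly
when it is divisible by $6$, $10$, $182$, $406$, $506$ or $946$. None of the four types can
be omitted: the numbers $6$, $24682$, $1342$ and $4214$ have divisors in $\D$ only of type
(1), (2), (3) and (4), respectively.

\begin{cor}\label{arith}
Let $7\le p<p'$ be primes.
\begin{enumerate}[{\rm(i)}]
\item There is no connected quandle of order $2p^j$, $j\ge1$.
\item There is a connected quandle of order $2pp'$ if and only if $p'$ is one of $2p\pm1$,
$4p\pm1$ and $(p^2+1)/2$.
\item The positive integers that are not the order of a connected quandle have a natural
density $\delta$, and $1/9<\delta\le2/15$.
\end{enumerate}
\end{cor}

The proof also yields a statement about conjugacy classes. It contains the case $p\ge7$ of
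the theorem of Beltr\'an and Shao.

\begin{cor}\label{classes}
Suppose that the size of a conjugacy class of a group divides a twice odd number with no
divisor in $\D$. Then the subgroup generated by the class has a normal $2$-complement. In
particular, it is solvable.
\end{cor}

Section~\ref{sec:known} collects what we need about quandles and groups of Lie type. The
examples are constructed in Section~\ref{sec:ex}. In Section~\ref{sec:chief} we study the
chief factors of a group generated by a conjugacy class whose size is not divisible by $4$.
Most of the work concerns the non-abelian chief factors, and this part depends on the
classification of finite simple groups. Theorem~\ref{main} and its corollaries are derived
in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:known}
\subsection{Quandle theory}
The following description of connected quandles goes back to Galkin and Joyce. We use it in
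the form given by Hulpke et al.

\begin{prop}\label{envelope}
{\rm(see \cite[Section~5]{HSV})}
\begin{enumerate}[{\rm(i)}]
\item Let $G$ be a group, $H\le G$ and $z\in Z(H)$, and suppose that $G=\la z^G\ra$. Then
$Hx*Hy=Hxy^{-1}zy$ defines a connected quandle of order $|G:H|$. It is involutory if
$z^2=1$.
\item Let $Q$ be a connected quandle and $v\in Q$. If $G=\la R_y:y\in Q\ra$, $H=G_v$ and
$z=R_v$, then $z\in Z(H)$, $G=\la z^G\ra$ and $|Q|=|G:H|$.
\end{enumerate}
\end{prop}

Let $A$ be a finite commutative ring and let $t\in A$ be such that $t$ and $1-t$ are units.
Then $x*y=tx+(1-t)y$ makes $A$ a connected quandle. Taking $A=\Z_k$ and $t=-1$, we get a
connected involutory quandle of any odd order $k$. Taking $A=\F_{2^j}$, we get a connected
quandle of order $2^j$ for any $j\ge2$. A direct product of connected quandles is
connected, because the identity $x*x=x$ allows us to move one coordinate at a time. This
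proves the next lemma.

\begin{lem}\label{easy}
There is a connected quandle of order $n$ whenever $n\not\equiv2\pmod4$. If there is a
connected (involutory) quandle of order $n$, then there is one of order $kn$ for every odd
$k$.
\end{lem}

\subsection{Group theory}\label{sec:groups}
We refer to \cite{H} for general group theory and to \cite{GLS,MT} for groups of Lie type.
The size of a conjugacy class is divisible by the size of its image in a quotient group,
and by the lengths of the orbits of a normal subgroup on it. Hence we have the following.

\begin{lem}\label{divides}
If $K\le M$ are normal subgroups of $G$ and $z\in G$, then $|M/K:C_{M/K}(z)|$ divides
$|z^G|$.
\end{lem}

Let $T$ be a non-abelian simple group that is not alternating, sporadic or the Tits group.
Then $T=L/Z$, where $L=\bG^F$ and $Z=Z(L)$ for a simply connected simple algebraic group
$\bG$ and a Steinberg endomorphism $F$. Denote by $r$, $\ell$ and $W$ the characteristic,
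the rank and the Weyl group of $\bG$. Note that $r\nmid|Z|$. Let $q$ be the positive real
number such that some power $F^j$ is a Frobenius map with respect to $\F_{q^j}$. If $T$ is
a Suzuki or Ree group, then $q\ge\sqrt8$. Otherwise $q$ is a power of $r$. For a connected
reductive group $\bC$, we write $W_\bC$ for its Weyl group and $N(\bC)$ for the number of
its positive roots.

\begin{prop}\label{order}
{\rm(see \cite[Chapters~24 and~25]{MT})}
Let $\bC\le\bG$ be an $F$-stable connected reductive subgroup of rank $k$. Then the
$r$-part of $|\bC^F|$ is $q^{N(\bC)}$. If $T$ is not a Suzuki or Ree group, then
$$
|\bC^F|=q^{N(\bC)}f_\bC(q),\quad\text{where}\quad
f_\bC(X)=\prod_{i=1}^k(X^{d_i}-\eps_i)\in\Z[X].
$$
Here the $\eps_i$ are roots of unity, $\prod d_i=|W_\bC|$ and $\sum d_i=N(\bC)+k$. The
polynomial $f_\bC$ divides $f_\bG$. For $\bC=\bG$ one has $d_1=2$ and $\eps_1=1$. Replacing
$F$ by $F^j$ replaces $q$ by $q^j$ and each $\eps_i$ by $\eps_i^j$.
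\end{prop}

In particular, $f_\bG/f_\bC$ is a product of cyclotomic polynomials $\Phi_d$. Recall that,
for $d>1$, we have $\Phi_d(1)=s$ if $d$ is a power of a prime $s$, and $\Phi_d(1)=1$
otherwise. The next lemma is read off from the orders of $L$ and $Z$
(see \cite[Tables~24.1 and~24.2]{MT}).

\begin{lem}\label{sign}
Let $r\ge5$. If $T$ is ${}^3D_4(q)$, or ${}^2D_\ell(q)$ with $\ell$ even, then $|Z|\le2$.
In all other cases there is a sign $e=\pm1$ such that
$$
(X-e)^\ell~\text{divides}~f_\bG\quad\text{and}\quad|Z|~\text{divides}~q-e.
$$
One can take $e\equiv q\pmod4$ for $D_\ell(q)$ with $\ell$ even (here $|Z|=4$), $e=1$ for
the other untwisted groups, and $e=-1$ for the remaining twisted groups.
\end{lem}

Every automorphism of $T$ lifts uniquely to $L$, and we use the same letter for both. In
the next statement, type $A_3$ is regarded as $D_3$.

\begin{prop}\label{auts}
{\rm(see \cite[Sections~2.5, 4.2, 4.3, 4.7 and~4.9]{GLS} and \cite[Section~8]{Ste})}
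Let $\alpha$ be an automorphism of $T$ of prime order $m$. Then $\alpha$ belongs to one of
the following families.
\begin{enumerate}[{\rm(a)}]
\item $\alpha$ is inner and $m=r$.
\item $\alpha$ is induced by a semisimple element $x\in\bG$. Then $C_L(\alpha)=\bC^F$,
where $\bC=C_\bG(x)$ is a proper connected reductive subgroup of rank $\ell$.
\item $\alpha$ is a field or graph-field automorphism. Then $C_L(\alpha)\cong\bG^\sigma$
for a Steinberg endomorphism $\sigma$ with $\sigma^m=F$.
\item $\alpha$ is a graph automorphism, and $\bG$ and $m$ are as in the table below. If
$m\ne r$, then $C_L(\alpha)=\bC^F$, where $\bC=C_\bG(\alpha)$ is connected and semisimple
of one of the listed types. If $m=r$, then $|C_L(\alpha)|$ divides the order of the
universal Chevalley group over $\F_q$ of the first listed type.
\end{enumerate}
$$
\begin{array}{l|c|l}
\bG & m & \bC\\ \hline
A_{2k},~k\ge1 & 2 & B_k\\
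A_{2k-1},~k\ge3 & 2 & C_k,~D_k\\
D_\ell,~\ell\ge3 & 2 & B_{\ell-1},~B_iB_{\ell-1-i}~~(1\le i\le(\ell-1)/2)\\
E_6 & 2 & F_4,~C_4\\
D_4 & 3 & G_2,~A_2
\end{array}
$$
\end{prop}

\section{A lemma on the numbers in the set $\D$}\label{sec:ex}
This section supplies the examples needed for Theorem~\ref{main}.

\begin{lem}\label{examples}
For every $d\in\D$ there is a connected quandle of order $\operatorname{lcm}(2,d)$. It can
be chosen involutory if $d$ is of type {\rm(1)}, {\rm(3)} or {\rm(4)}.
\end{lem}
\begin{proof}
In each case we give $G$, $H$ and $z$ as in Proposition~\ref{envelope}(i). Note that the
numbers of type (2) are even, and those of types (3) and (4) are odd.

Type (1): The values $k=3$ and $k=4$ both give $\operatorname{lcm}(2,d)=6$, so let $k\ge4$.
Take $G=S_k$ and a transposition $z$. The subgroups $\la z\ra\times S_{k-2}$ and
$\la z\ra\times A_{k-2}$ have index $d$ and $2d$, and either can be used as $H$.

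Type (2): Take $G=A_k$, a $3$-cycle $z$ and $H=C_G(z)$. Then $|G:H|=d$.

Type (3): Take $G=SL_2(q^2)\rtimes\la z\ra$, where $z$ is the field automorphism of order
$2$, and $H=SL_2(q)\times\la z\ra$. As $SL_2(q^2)$ is quasisimple, $G=\la z^G\ra$. The
index of $H$ is $q(q^2+1)=2d$.

Type (4): Take $G=SL_s(q)$ if $\eps=1$ and $G=SU_s(q)$ if $\eps=-1$. Let
$z=\operatorname{diag}(1,-1,\dots,-1)$, the basis being orthonormal in the second case.
Then $z$ is a non-central involution of the quasisimple group $G$, so $G=\la z^G\ra$.
Restriction to the $(-1)$-eigenspace identifies $C_G(z)$ with $GL_{s-1}(q)$ or
$GU_{s-1}(q)$, hence $|G:C_G(z)|=d$. The determinant on this eigenspace maps $C_G(z)$ onto
a cyclic group of even order $q-\eps$, and it maps $z$ to $1$. Let $H$ be the preimage of
the subgroup of index $2$. Then $z\in Z(H)$ and $|G:H|=2d$.
\end{proof}

\section{Chief factors}\label{sec:chief}
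The following notation is fixed for this section:
\medskip

\begin{quote}
$n$ is a twice odd number with no divisor of type (1), (3) or (4).
\\[1ex]
$T$ is a non-abelian simple group and $\alpha$ is an automorphism of $T$ of prime order $m$
such that $c=|T:C_T(\alpha)|$ divides $n$.
\end{quote}
\medskip

Since $3$ and $10$ are of type (1),
\begin{equation}\label{eq:345}
\text{neither $n$ nor $c$ is divisible by $3$, $4$ or $5$.}
\end{equation}
Our first goal is to show that $T$ is alternating and $\alpha$ is a $3$-cycle.

\begin{lem}\label{alt}
The group $T$ is neither sporadic nor the Tits group. If $T$ is alternating, then $m=3$ and
$c$ is of type {\rm(2)}.
\end{lem}
\begin{proof}
For the sporadic groups and the Tits group, the centraliser orders in \cite{Atlas} show
that \eqref{eq:345} holds only for the class $2A$ of $J_1$ and the class $2A$ of $J_4$. In
the first case $c=7\cdot11\cdot19$, so $n$ is divisible by $2926=77\cdot76/2$. In the
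second case $c=11^2\cdot23\cdot29\cdot31\cdot37\cdot43$, so $n$ is divisible by
$946=44\cdot43/2$. Both divisors are of type (1).

Let $T=A_k$. If $k\le6$, then \eqref{eq:345} gives $c\le2$, which is impossible. Thus
$\alpha\in S_k$, say with $b$ cycles of length $m$. Its class in $S_k$ has size
$$
\binom{k}{mb}\cdot\frac{(mb)!}{(m!)^b\,b!}\cdot\big((m-1)!\big)^b,
$$
where all three factors are integers. This size is $c$ or $2c$. It is $c$ if $m\le3$, since
$\alpha$ then commutes with an odd permutation. Hence $4\mid c$ if $m\ge5$, or if $m=3$ and
$b\ge2$. If $m=2$ and $b\ge2$, the middle factor $1\cdot3\cdots(2b-1)$ is divisible by $3$.
If $m=2$ and $b=1$, then $c$ is of type (1). So $\alpha$ is a $3$-cycle, and $c$ is of type
(2).
\end{proof}

In the next four lemmas $T$ is assumed to be non-alternating. It is then of Lie type, and
we use the notation of Subsection~\ref{sec:groups}. Let $\widetilde C$ be the preimage of
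$C_T(\alpha)$ in $L$, and put $a=|\widetilde C:C_L(\alpha)|$. The map
$g\mapsto g^{-1}g^\alpha$ is a homomorphism from $\widetilde C$ to $Z$ with kernel
$C_L(\alpha)$. Therefore
\begin{equation}\label{eq:a}
|L:C_L(\alpha)|=ac,\quad\text{where $a$ divides $|Z|$.}
\end{equation}
In particular, $c$ and $|L:C_L(\alpha)|$ have the same $r$-part. We go through the families
in Proposition~\ref{auts}.

\begin{lem}\label{unip}
The automorphism $\alpha$ is not in family {\rm(a)}.
\end{lem}
\begin{proof}
Suppose that $\alpha$ is induced by an element $u\in L$ of order $r$. As $u$ is the only
$r$-element of $uZ$, we have $c=|L:C_L(u)|$.

By the Borel--Tits theorem, $C_L(u)$ lies in a proper parabolic subgroup. In ${}^2B_2(t)$,
${}^2G_2(t)$ and ${}^2F_4(t)$, the index of such a subgroup is divisible by $t^2+1$,
$t^3+1$ and $t^3+1$, hence by $5$, $4$ and $3$, respectively. So $T$ is not a Suzuki or Ree
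group.
\medskip

\noindent{\it Case~1.} $r\ne3$.
\medskip

Choose $\eta=\pm1$ with $\eta q\equiv1\pmod3$. The automorphism group of the root system
contains $-1$, and it is the semidirect product of $W$ and the group of diagram symmetries.
Twisting by a suitable element of $W$, we thus find an $F$-stable maximal torus $\bT$ such
that $F$ acts on its cocharacters as $\eta q\tau$, where $\tau$ is a diagram symmetry.

For a root $\beta$, let $y_\beta$ be the sum of the coroots in the $\la\tau\ra$-orbit of
$\beta^\vee$. These coroots are either pairwise orthogonal or form a base of type $A_2$, so
$\la\beta,y_\beta\ra\in\{1,2\}$. Let $\omega$ be a primitive cube root of unity in
$\overline\F_r$. Then $y_\beta(\omega)$ is fixed by $F$ and is not in the kernel of
$\beta$. The elements $y_\beta(\omega)$ therefore generate a $3$-group $E\le\bT^F$ with
$C_\bG(E)^\circ=\bT$.

As $3\nmid c$, we may replace $u$ by a conjugate and assume that $u$ centralises $E$. In a
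connected reductive group, a unipotent element commuting with a semisimple element lies in
the connected centraliser of the latter, which is again reductive
(see \cite[Section~14.1]{MT}). Applying this to the elements of $E$ one after another, we
get $u\in C_\bG(E)^\circ=\bT$. This is absurd.
\medskip

\noindent{\it Case~2.} $r=3$.
\medskip

As $3\nmid c$, the element $u$ is central in a Sylow $3$-subgroup of $L$. If $T=G_2(q)$,
then $|C_L(u)|$ is $q^6$ or $q^6(q^2-1)$ by \cite{En}, and so $4\mid c$. Otherwise, by
\cite[Theorem~3.3.1]{GLS}, we may assume that $u$ lies in the group $Y\cong(\F_q,+)$ of
$F$-fixed points of the root subgroup of the highest root $\beta$. By the Bruhat
decomposition, $C_L(u)$ is contained in the parabolic subgroup $N_L(Y)$. The roots of the
corresponding Levi subgroup $\bM$ are those orthogonal to $\beta$.

We have $|L:N_L(Y)|=R(q)$, where $R=f_\bG/f_\bM$. The degree of $R$ is the number of
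positive roots not orthogonal to $\beta$. This is the length of the reflection in $\beta$,
so it is odd. Also, $R$ has non-negative coefficients by the Bruhat decomposition, so
$R(1)\ne0$. The only cyclotomic polynomials of odd degree are $X-1$ and $X+1$, hence $q+1$
divides $R(q)$.

Furthermore, $\beta^\vee(\F_q^*)$ acts on $Y$ by multiplication by the non-zero squares, so
$(q-1)/2$ divides the length of the $N_L(Y)$-orbit of $u$. Thus $(q^2-1)/2$ divides $c$,
and again $4\mid c$.
\end{proof}

\begin{lem}\label{char}
We have $r\ge5$.
\end{lem}
\begin{proof}
By \eqref{eq:345}, it suffices to show that the $r$-part $c_r$ of $c$ is greater than $2$.

In family (b), $c_r=q^{N(\bG)-N(\bC)}$. A proper subsystem of an irreducible root system of
rank at least $2$ omits at least two positive roots. So $c_r\le2$ would force $L=SL_2(2)$,
which is solvable. In family (c), $c_r=q_0^{(m-1)N(\bG)}$, where $q_0^m=q$. Here $c_r\le2$
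would force $T=SL_2(4)\cong A_5$. In family (d), the table shows that $q^2$ divides $c$.
\end{proof}

Thus $q$ is an odd prime power, $q\ge5$, and Lemma~\ref{sign} applies.

\begin{lem}\label{semisimple}
The automorphism $\alpha$ is not in family {\rm(b)}.
\end{lem}
\begin{proof}
Suppose that it is. Put $P=f_\bG/f_\bC$ and $w=|W:W_\bC|>1$. Since $\bC$ has rank $\ell$,
\begin{equation}\label{eq:P}
ac=q^{\deg P}P(q),\quad\text{where}\quad\deg P=N(\bG)-N(\bC).
\end{equation}
If $g\in\widetilde C$, then $x^g\in xZ$, so $g$ normalises $\bC$. Thus
$\widetilde C/\bC^F$ embeds in $N_\bG(\bC)/\bC$. By the conjugacy of the maximal tori of
$\bC$, the latter group embeds in $N_W(W_\bC)/W_\bC$. Hence
\begin{equation}\label{eq:w}
a~\text{divides}~|N_W(W_\bC):W_\bC|,~\text{which divides}~w.
\end{equation}

In Cases~1--3 we assume that $T$ has a sign $e$ as in Lemma~\ref{sign}, so that $a$ divides
$q-e$. Let $\mu$ be the multiplicity of $X-e$ in $P$. Each of the $\ell$ factors
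$X^{d_i}-\eps_i$ of $f_\bG$ vanishes at $e$, with derivative $\pm d_i$. Exactly $\ell-\mu$
of the corresponding factors of $f_\bC$ vanish at $e$.
\medskip

\noindent{\it Case~1.} $\mu\ge2$.
\medskip

By \eqref{eq:P}, $q(q-e)^2$ divides $ac$. Hence $c$ has the divisor $q(q-e)/2$ of type (1).
\medskip

\noindent{\it Case~2.} $\mu=1$.
\medskip

The one factor of $f_\bC$ not vanishing at $e$ has rational coefficients, because all the
others do. It is therefore of the form $X^d+e^d$. Writing $P=(X-e)P_1$, we obtain
$$
|P_1(e)|=\frac{|W|}{2|W_\bC|/d}=\frac{wd}{2}.
$$
By \eqref{eq:w}, $a$ divides $2P_1(e)$. As $q\equiv e\pmod a$, it also divides $2P_1(q)$.
So
$$
c=q^{\deg P}\cdot\frac{q-e}{2}\cdot\frac{2P_1(q)}{a}
$$
is again divisible by $q(q-e)/2$.
\medskip

\noindent{\it Case~3.} $\mu=0$.
\medskip

Now $|P(e)|=w$. Let $s$ be the smallest prime divisor of $w$. Up to sign, $P(eX)$ is a
product of cyclotomic polynomials other than $\Phi_1$, and its value at $1$ is divisible by
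$s$. So $\Phi_{s^j}(eX)$ divides $P$ for some $j\ge1$. Put
$$
t=q^{s^{j-1}}\quad\text{and}\quad b=|\Phi_{s^j}(eq)|.
$$
By \eqref{eq:P}, $t^{s-1}b$ divides $ac$. Since $eq\equiv1\pmod a$, we have
$b\equiv\pm s\pmod a$, and so $\gcd(t^{s-1}b,a)$ divides $s$.

If $s=2$, then $b=t\pm1$, and $c$ has the divisor $tb/2$ of type (1). Let $s$ be odd, so
that $w$ is odd. Then $t^{s-1}b=t^{s-1}(t^s-e)/(t-e)$ is of type (4) and cannot divide $c$.
Hence $s$ divides $a$. So $s$ divides $|Z|$, and $\bG$ has type $A_\ell$ or $E_6$.

In type $A_\ell$, the group $W_\bC$ is a Young subgroup of $S_{\ell+1}$. Its orbits have
distinct lengths, for otherwise $|N_W(W_\bC):W_\bC|$ would be even. In type $E_6$, a proper
reflection subgroup of odd index is a conjugate of the maximal subgroup $W(D_5)$. In both
cases $N_W(W_\bC)=W_\bC$. Then $a=1$ by \eqref{eq:w}, a contradiction.
\medskip

\noindent{\it Case~4.} $T={}^3D_4(q)$, or $T={}^2D_\ell(q)$ with $\ell\ge4$ even.
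\medskip

Here $a\le2$. If $\Phi_d$ divides $P$, then $q^{\deg\Phi_d}\Phi_d(q)$ divides $ac$ by
\eqref{eq:P}. This number is twice a number of type (1) if $d$ is a power of $2$, including
$d=1$. It is of type (4), hence odd, if $d=s^j$ or $2s^j$ for an odd prime $s$ and $j\ge1$.
So $P$ has no factor $\Phi_d$ with $d$ of one of these forms, and in particular $P(1)=1$.

For ${}^3D_4(q)$ we have $f_\bG=\Phi_1^2\Phi_2^2\Phi_3^2\Phi_6^2\Phi_{12}$, so
$\deg P\le4$. But a proper subsystem of $D_4$ contains at most $6$ of the $12$ positive
roots, so $\deg P\ge6$.

For ${}^2D_\ell(q)$, the only factor $X^{d_i}-\eps_i$ of $f_\bG$ not vanishing at $1$ is
$X^\ell+1$. As $P(1)\ne0$, the polynomial $f_\bC$ also has exactly one such factor. As in
Case~2, it is of the form $X^d+1$, and we obtain $P(1)=wd/\ell$. The maximal subsystems of
$D_\ell$ have types $A_{\ell-1}$, $D_{\ell-1}$ and $D_iD_{\ell-i}$, and their Weyl groups
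have index $2^{\ell-1}$, $2\ell$ and $2\binom{\ell}{i}$. Hence $w\ge2\ell$ and $P(1)\ge2$,
a contradiction.
\end{proof}

\begin{lem}\label{outer}
The automorphism $\alpha$ is in neither of the families {\rm(c)} and {\rm(d)}.
\end{lem}
\begin{proof}
Family (c): Write $q=q_0^m$ and apply Proposition~\ref{order} to $\sigma$. With the $\eps_i$
belonging to $\sigma$, we get
$$
ac=q_0^{(m-1)N(\bG)}\prod_{i=1}^\ell\frac{q_0^{md_i}-\eps_i^m}{q_0^{d_i}-\eps_i}.
$$
Every factor is an algebraic integer, and $(d_1,\eps_1)=(2,1)$. It follows that
$q_0^{m-1}(q_0^{2m}-1)/(q_0^2-1)$ divides $ac$. By Lemma~\ref{sign}, the odd part of $a$
divides $q-e$ for some $e=\pm1$.

If $m$ is odd, then $q_0^{m-1}(q_0^m+e)/(q_0+e)$ is a divisor of $ac$ of type (4). It is the
product of a power of $r$ and an odd divisor of $q+e$. Hence it is coprime to $a$ and
divides $c$.

If $m=2$, then $F=\sigma^2$ shows that $T$ is untwisted or ${}^3D_4(q)$. So the odd part of
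$a$ divides $q-1$. The odd number $q_0(q_0^2+1)/2=q_0(q+1)/2$ is then coprime to $a$, and it
is a divisor of $c$ of type (3).
\medskip

Family (d): By Lemma~\ref{char}, $m\ne r$. Thus
$$
ac=q^{N(\bG)-N(\bC)}P(q),\quad\text{where}\quad P=f_\bG/f_\bC.
$$
If $T={}^3D_4(q)$, then $a=1$ and $|\bC^F|$ divides $|G_2(q)|$. So $c$ is divisible by
$q^8+q^4+1$, hence by $3$. In any other case in which $\bC$ has rank at most $\ell-2$, the
group $T$ has a sign $e$, and $(X-e)^2$ divides $P$. Then $q(q-e)$ divides $c$. It remains
to consider $m=2$ and $\bG$ of type $A_2$ or $D_\ell$.

In type $A_2$ we have $ac=q^2(q-e)(q^2+eq+1)$. Here $a$ divides $\gcd(3,q-e)$, which divides
$q^2+eq+1$. Again $q(q-e)$ divides $c$.

In type $D_\ell$, $\ell\ge3$, let $\bC$ have type $B_iB_{\ell-1-i}$ with
$0\le i\le(\ell-1)/2$. Then $\bC$ is the full preimage of $SO_{2i+1}\times SO_{2\ell-2i-1}$
in the spin group $\bG$. The elements of $\widetilde C$ induce automorphisms of $\bG$
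commuting with $\alpha$, so they normalise $\bC$. If $2i\ne\ell-1$, then
$|N_\bG(\bC):\bC|=2$, and hence $a\le2$. In any case $a$ divides $4$.

Put $g_k(X)=\prod_{j=1}^k(X^{2j}-1)$. Then $f_\bG=(X^\ell-\eps)g_{\ell-1}$ for some
$\eps=\pm1$. Also, $f_\bC=g_ig_{\ell-1-i}$, unless $2i=\ell-1$ and $F$ swaps the two factors
of $\bC$, in which case $f_\bC=g_i(X^2)$. So $h=g_{\ell-1}/f_\bC$ lies in $\Z[X]$. If
$2i=\ell-1$, then $h(1)$ is $\binom{2i}{i}$ or $0$, and $h(q)$ is even. Thus $a$ always
divides $2h(q)$. As $N(\bG)-N(\bC)\ge\ell-1$, we conclude that
$$
q^{\ell-1}(q^\ell-\eps)/2~\text{divides}~c.
$$
If $\eps=1$ or $\ell$ is odd, this gives the divisor $q(q-\eps)/2$ of type (1). Otherwise it
gives the divisor $t(t^2+1)/2$ of type (3), where $t=q^{\ell/2}$.
\end{proof}

Lemmas~\ref{unip}--\ref{outer} exclude every family in Proposition~\ref{auts}. So $T$ is
alternating, and Lemma~\ref{alt} shows that
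\begin{equation}\label{eq:simple}
m=3~\text{and $c$ is of type (2).}
\end{equation}
We now pass to arbitrary groups, keeping the assumption on $n$.

\begin{lem}\label{nilp}
Let $G=\la z^G\ra$ be a group such that $|z^G|$ divides $n$. Suppose that $z^2=1$, or that
$n$ has no divisor of type {\rm(2)}. Then $G$ has a normal $2$-complement.
\end{lem}
\begin{proof}
Since $G=\la z^G\ra$, every chief factor centralised by $z$ is central in $G$.
\medskip

\noindent{\it Step~1.} $G$ is solvable.
\medskip

We begin as in the proof of \cite[Theorem~D]{BS}. Let $T_1\times\dots\times T_k$ be a
non-abelian chief factor, with the $T_i$ simple. Suppose that $\la z\ra$ has an orbit of
length $j\ge2$ on the $T_i$. The fixed points of $z$ in the product of these $j$ groups
project injectively to each of them. By Lemma~\ref{divides}, $|T_1|^{j-1}$ divides $n$,
which is impossible as $4\mid|T_1|$. Hence $z$ and all its conjugates normalise every
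$T_i$, and $k=1$.

Now $z$ induces a non-trivial automorphism of $T=T_1$. Let $\alpha$ be a power of it of
prime order. Then $|T:C_T(\alpha)|$ divides $|T:C_T(z)|$, which divides $n$. By
\eqref{eq:simple}, the order of $z$ is divisible by $3$ and $n$ has a divisor of type (2).
This contradicts the hypothesis.
\medskip

\noindent{\it Step~2.} Every chief factor $V$ of even order is central.
\medskip

By Step~1, $V$ is an irreducible $\F_2G$-module. Suppose that $\bar G=G/C_G(V)$ is
non-trivial. Since $4\nmid n$, Lemma~\ref{divides} gives $|V:C_V(z)|=2$, so the image
$\bar z$ of $z$ is a transvection.

By irreducibility $O_2(\bar G)=1$, so the Fitting subgroup of $\bar G$ has odd order. As
$\bar G$ is solvable, this subgroup contains its own centraliser. Hence there are an odd
prime $p$ and an element $y\in O_p(\bar G)$ not commuting with the involution $\bar z$. Then
$g=\bar z\bar z^y=[\bar z,y]$ is a non-trivial $p$-element. It is a product of two
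transvections, so $\dim[V,g]\le2$. By coprime action $\la g\ra$ is faithful on $[V,g]$,
which forces $p=3$. Thus $z$ does not centralise $O_3(\bar G)$, and Lemma~\ref{divides}
gives $3\mid n$. This contradicts \eqref{eq:345}.
\medskip

The intersection of the centralisers of the chief factors of even order is $O_{2',2}(G)$
(see \cite[Chapter~VI, Satz~5.4]{H}). So $G=O_{2',2}(G)$, as required.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
By Lemma~\ref{easy} we may assume that $n\equiv2\pmod4$. If $d\in\D$ divides $n$, then $n$
is an odd multiple of $\operatorname{lcm}(2,d)$. Lemmas~\ref{examples} and~\ref{easy} give
a connected quandle of order $n$, which is involutory if $d$ is of type (1), (3) or (4).

Conversely, let $Q$ be a connected quandle of order $n$. Suppose, for a contradiction, that
$n$ has no divisor in $\D$, or that $Q$ is involutory and $n$ has no divisor of type (1),
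(3) or (4). Let $G$, $H$ and $z$ be as in Proposition~\ref{envelope}(ii). Since
$H\le C_G(z)$, the class size $|z^G|$ divides $|G:H|=n$. By Lemma~\ref{nilp}, $G$ has a
normal $2$-complement $K$.

The $2$-group $G/K$ is generated by the conjugates of $zK$. Its Frattini quotient is
abelian, so it is generated by the image of $z$. Hence $G/K=\la zK\ra$. As $z\in H$, we get
$G=KH$, and $n=|K:K\cap H|$ is odd. This contradiction proves the theorem. \qed

\begin{proof}[Proof of Corollary~\ref{arith}]
(i) and (ii): Let $n=2p^j$ or $n=2pp'$. We look for divisors of each type.

A divisor of type (1) corresponds to two consecutive divisors of $2n$ greater than $1$. The
even one is not $2$ or $4$, as $3$ and $5$ do not divide $n$. This leaves $n=2pp'$ with
$p'=2p\pm1$ or $4p\pm1$.

A divisor of type (2) requires $k\equiv3\pmod4$. Then $(k-1)/2$, $k-2$ and $k$ are pairwise
coprime odd numbers greater than $1$ whose product divides $3n$. One of them must equal $3$,
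so $k=7$ and $5\mid n$, which is false.

A number of type (3) or (4) is a product of two coprime odd numbers greater than $1$, and in
type (4) it is not square-free. This leaves $n=2pp'$ with $p'=(p^2+1)/2$.

(iii): Every integer in question lies in the set $\mathcal A$ of twice odd numbers coprime
to $15$, which has density $2/15$. A number $d\in\D$ divides a member of $\mathcal A$ only
if it is not divisible by $3$, $4$ or $5$. Its multiples then have relative density at most
$2/d$ in $\mathcal A$. For such $d$ we have $k\equiv2\pmod3$ and $k\ge14$ in type (1),
$k\ge19$ in type (2), $q\ge11$ in type (3), and $q\ge7$ in type (4). The sum of the numbers
$2/d$ is therefore at most
\begin{multline*}
\sum_{\substack{k\ge14\\k\equiv2\ (\mathrm{mod}\ 3)}}\frac{4}{k(k-3)}
+\sum_{k\ge19}\frac{6}{k(k-1)(k-2)}
+\sum_{q\ge11}\frac{4}{q^3}+\sum_{q\ge7}\frac{3}{q^4}\\
<\frac{4}{33}+\frac{1}{100}+\frac{1}{50}+\frac{1}{216}<\frac16.
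\end{multline*}
Removing from $\mathcal A$ the multiples of finitely many $d$ leaves a periodic set. As the
series converges, the multiples of the remaining $d$ have arbitrarily small upper density.
Hence $\delta$ exists, and $\frac{2}{15}\ge\delta>\frac{2}{15}\cdot\frac56=\frac19$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{classes}]
Let $z^{G_0}$ be the class, and put $G_{i+1}=\la z^{G_i}\ra$ for $i\ge0$. Choose $j\ge1$
with $G_j=G_{j+1}$. By Lemma~\ref{divides}, $|z^{G_j}|$ divides $|z^{G_0}|$, so $G_j$ has a
normal $2$-complement by Lemma~\ref{nilp}. For $i\ge1$, the group $G_i$ is the product of
the $G_{i-1}$-conjugates of $G_{i+1}$, and these are normal in $G_i$. A product of normal
subgroups with normal $2$-complements again has a normal $2$-complement. By downward
induction, $G_1$ has one. It is solvable by the Feit--Thompson theorem.
\end{proof}

\end{document}
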